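\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bpd}[1]{\mathsf{BPD}(#1)}
\newcommand{\init}[1]{\mathtt{init}(#1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Banner permutations through droops]{Gr\"obner geometry of banner permutations\\ through droops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker, Pechenik, and Weigandt (2022) found diagonal Gr\"obner bases for the
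matrix Schubert varieties of ``banner'' permutations, and matched the components
of the resulting degenerations with the bumpless pipe dreams of Lam, Lee, and
Shimozono (2021). We give a short combinatorial proof of their theorem. Given a
monomial divisible by none of the proposed initial terms, we droop pipes until
they cover its support. A comparison of degrees finishes the proof. The same
argument handles the vexillary case, with no appeal to the theorem of Knutson,
Miller, and Yong (2009).
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The cohomology ring of the complete flag variety has a basis of Schubert classes,
one for each permutation $w\in S_n$. A.~Lascoux and M.-P.~Sch\"utzenberger
\cite{LS82} represented these classes by the \emph{Schubert polynomials}
$\Schub_w$. A.~Knutson and E.~Miller \cite{KM} accounted for this choice of
representatives by identifying $\Schub_w$ with the multidegree of W.~Fulton's
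\emph{matrix Schubert variety} $X_w$ \cite{Fulton}. They also showed that an
antidiagonal term order degenerates $X_w$ to a union of coordinate subspaces,
indexed by pipe dreams.

T.~Lam, S.-J.~Lee, and M.~Shimozono \cite{LLS} expanded $\Schub_w$ instead as a
sum over \emph{bumpless pipe dreams}, a formula that turned out to be a form of
Lascoux's ice formula \cite{Lascoux,Weigandt}. Z.~Hamaker, O.~Pechenik, and
A.~Weigandt \cite{HPW} conjectured that these objects index the components of
every \emph{diagonal} degeneration of $X_w$, counted with multiplicity. Their main
theorem establishes this for \emph{banner} permutations, a class containing the
vexillary permutations treated by Knutson, Miller, and A.~Yong \cite{KMY}. To
state it, let $I_w$ be the ideal of $X_w$, and let $\LL_P$ be generated by the
variables at the blank tiles of a bumpless pipe dream $P$. The remaining terms
are defined in Sections~\ref{s:background}--\ref{s:block}.

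\begin{theorem}[{\cite[Theorems 1.3 and 6.4]{HPW}}]
\label{t:main}
Let $w$ be banner and fix any diagonal term order. Then the CDG generators form
a Gr\"obner basis of $I_w$, and
\[
\init{I_w}=\bigcap_{P\in\bpd{w}}\LL_P .
\]
Moreover, $P\mapsto V(\LL_P)$ is a bijection from $\bpd w$ to the set of
irreducible components of $\init{X_w}$, each of which has multiplicity one.
\end{theorem}

\begin{example}
\label{ex:intro}
The permutation $w=21534$ is banner but not vexillary. Its CDG generators are
$z_{11}$ and the maximal minors of
\[
\begin{bmatrix}
0&z_{12}&z_{13}&z_{14}\\
z_{21}&z_{22}&z_{23}&z_{24}\\
z_{31}&z_{32}&z_{33}&z_{34}
\end{bmatrix}.
\]
Their initial terms generate
\[
\langle z_{11},\ z_{12}z_{21}z_{33},\ z_{12}z_{21}z_{34},\
z_{13}z_{21}z_{34},\ z_{12}z_{23}z_{34}\rangle .
\]
This ideal has six minimal primes, one for each bumpless pipe dream of $w$. In
Example~\ref{ex:sweep}, we construct the bumpless pipe dream belonging to
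$\langle z_{11},z_{12},z_{21}\rangle$.
\end{example}

The proof in \cite{HPW} has three parts. For predominant permutations, it
establishes an exact recurrence among monomial ideals, modeled on the transition
formula \cite{LS85}. For vexillary permutations, it quotes \cite{KMY}, whose
method is geometric vertex decomposition, together with \cite{Weigandt}. It then
shows that Gr\"obner bases, bumpless pipe dreams, and prime decompositions all
respect block sums. Later work goes further with more commutative algebra.
P.~Klein \cite{Klein} used liaison and geometric vertex decomposition to determine
exactly when the CDG generators are a diagonal Gr\"obner basis. Klein and Weigandt
\cite{KW} proved the statement about components for all $w$ and certain diagonal
orders, by a recurrence on unions of matrix Schubert varieties.

In this paper, we prove Theorem~\ref{t:main} by a single elementary argument, in
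which the permutation and the ideal never change. The only substantial results we
quote are the two formulas for $\Schub_w$ mentioned above, and we use them only to
know the codimension and degree of $X_w$. These reduce the theorem to one
combinatorial statement: if a set $F$ of cells supports no initial term of a CDG
generator, then the pipes of some $P\in\bpd w$ cover $F$. To find $P$, we sweep
through the Rothe diagram from southeast to northwest, drooping a pipe into each
blank tile of $F$ that we meet. A function $\rho$, which records the largest
initial terms supported in $F$, tells us which pipe to droop.

Several of the ingredients are borrowed. The comparison of degrees is the method
of \cite[Lemma~1.7.5]{KM}, which \cite{HPW} also uses. Drooping into a southeast
corner is how transition acts on bumpless pipe dreams \cite{Lascoux,Weigandt}, and
our Lemma~\ref{l:persist} is a counterpart of \cite[Corollary~5.2]{HPW}. When the
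matrix has no zero entries, $\rho$ is the longest-chain function underlying
G.~Viennot's shadow lines \cite{Viennot} and the lattice path description of
determinantal initial complexes by J.~Herzog and N.~V.~Trung \cite{HT}. To our
knowledge, the new ingredients are the extension of $\rho$ to matrices with zeros
and its use, in Lemma~\ref{l:pivot}, to select a droop.

\medskip
\noindent\textbf{Organization:}
Section~\ref{s:background} fixes notation and gives the degree argument.
Section~\ref{s:cdg} identifies the initial terms of the CDG generators and defines
$\rho$. Section~\ref{s:block} isolates the one property of banner permutations
that we need. We carry out the sweep in Section~\ref{s:proof}, and comment on the
limits of the method in Section~\ref{s:future}.

\section{Background}
\label{s:background}

\subsection{Combinatorics of permutations}
A \textbf{cell} is an element of $[n]\times[n]$, drawn in matrix coordinates. We
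write $(i,j)\le(a,b)$ if $i\le a$ and $j\le b$, and $(i,j)\ll(a,b)$ if both
inequalities are strict. The coordinatewise minimum and maximum of cells $s,t$ are
$s\wedge t$ and $s\vee t$, and $[s,t]$ is the rectangle of cells between $s$ and
$t$. A \textbf{shape} is a set of cells that is closed under moving up and left.
Let $\overline A$ be the smallest shape containing $A$.

For shapes $\lambda\subseteq\mu$, the \textbf{components} of $\mu\setminus\lambda$
are its edge-connected pieces. Since $\lambda$ and $\mu$ are shapes,
\begin{equation}
\label{eq:component}
\text{if $s\le t$ both lie in $\mu\setminus\lambda$, then $[s,t]$ lies in one component.}
\end{equation}

The \textbf{Rothe diagram} and \textbf{rank function} of $w\in S_n$ are
\[
D_w=\{(i,j): w(i)>j,\ w^{-1}(j)>i\},\qquad r_w(i,j)=\#\{k\le i: w(k)\le j\}.
\]
The \textbf{essential set} $\Ess(w)$ consists of those $(i,j)\in D_w$ for which
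neither $(i+1,j)$ nor $(i,j+1)$ is in $D_w$. The \textbf{dominant part} $\Dom(w)$
is the set of cells where $r_w$ vanishes; it is the largest shape contained in
$D_w$. Throughout, we fix $w$ and put $\lambda=\Dom(w)$.

\subsection{Matrix Schubert varieties}
Let $Z=(z_{ij})$ be a generic $n\times n$ matrix and $R=\mathbb C[Z]$. For a set
$A$ of cells, put $z^A=\prod_{s\in A}z_s$. Write $M_{\le s}$ for the submatrix of
a matrix $M$ on the cells $\le s$. The \textbf{Schubert determinantal ideal} $I_w$
is generated by the minors of size $r_w(s)+1$ of $Z_{\le s}$, over all cells $s$.
It defines the \textbf{matrix Schubert variety} $X_w=\Spec R/I_w$.

\subsection{Bumpless pipe dreams}
We use six tiles: a blank, a horizontal segment, a vertical segment, a crossing,
and two elbows. We call the elbow joining the right and bottom sides of its cell a
\textbf{dot}, and the elbow joining the top and left sides an \textbf{upturn}. A
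\textbf{bumpless pipe dream} for $w$ is a tiling of the grid that forms $n$ pipes,
the $i$th running from the right end of row $i$ to the bottom of column $w(i)$,
with no two pipes crossing twice. Let $\bpd w$ be the set of these. For
$P\in\bpd w$, let $D(P)$ be its set of blank cells, and put
\[
\LL_P=\langle z_s: s\in D(P)\rangle,\qquad
r_P(s)=\#\{\text{dots $p$ of $P$}: p\le s\}.
\]
The \textbf{Rothe bumpless pipe dream} $P_w$ has dots at the cells $(i,w(i))$ and
no upturns. Thus $D(P_w)=D_w$ and $r_{P_w}=r_w$.

Suppose a shape $\mu$ contains no upturn of $P$. No pipe meets the top or left
edge of the grid, so inside $\mu$ the pipes are just the rays going right and down
from the dots. We use the following consequences freely.
\begin{itemize}
\item Each row and each column of $\mu$ contains at most one dot.
\item A cell of $\mu$ is blank exactly when there is no dot weakly to its left in
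its row, and none weakly above it in its column.
\item A cell of $\mu$ is a crossing exactly when it is $p\vee q$ for incomparable
dots $p,q$.
\end{itemize}

Let $p=(i,j)$ be a dot and $c=(a,b)$ a blank, such that $p\ll c$ and $p$ is the
only elbow in $[p,c]$. The pipe through $p$ follows the top and left sides of this
rectangle. To \textbf{droop} $p$ into $c$ is to reroute that pipe along the right
and bottom sides \cite{LLS}. Any other pipe in the rectangle passes straight
through an interior row or column, and so crosses each of the two routes once.
Hence the result is again in $\bpd w$, and has the same number of crossings in
$[p,c]$. The dot $p$ is replaced by dots at $(i,b)$ and $(a,j)$ and an upturn
at~$c$.

\subsection{Gr\"obner bases and degree}
A term order on $R$ is \textbf{diagonal} if it selects the main diagonal as the
initial term of every minor of $Z$. Fix any such order. We write $\init f$ for
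initial terms, $\init I$ for initial ideals, and
$\init{X_w}=\Spec R/\init{I_w}$. A subset of $I$ is a \textbf{Gr\"obner basis} if
its initial terms generate $\init I$.

\begin{theorem}[{\cite[Theorem~A]{KM}, \cite[Theorem~5.13]{LLS}}]
\label{t:degree}
For every $w\in S_n$, the multidegree of $R/I_w$, with $z_{ij}$ of weight $x_i$,
is
\[
\Schub_w(x_1,\dots,x_n)=\sum_{P\in\bpd w}\ \prod_{(i,j)\in D(P)}x_i .
\]
\end{theorem}

Setting all the $x_i$ equal shows that $\deg X_w=|\bpd w|$, and that
$|D(P)|=\codim X_w$ for every $P\in\bpd w$.

\begin{lemma}
\label{l:degree}
If $\bigcap_{P\in\bpd w}\LL_P\subseteq\init{I_w}$, then equality holds and the
ideals $\LL_P$ are pairwise distinct.
\end{lemma}

\begin{proof}
The scheme $\init{X_w}$ has the same dimension and degree as $X_w$. By hypothesis,
it is a closed subscheme of the reduced union of the linear spaces $V(\LL_P)$, all
of which have that same dimension. Its degree is therefore the number of distinct
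spaces $V(\LL_P)$ that it contains. As this degree is $|\bpd w|$, the spaces are
distinct and it contains them all. So $\init{I_w}\subseteq\LL_P$ for every $P$.
\end{proof}

\section{CDG generators}
\label{s:cdg}

Let $Z^\lambda$ be $Z$ with its entries in $\lambda$ replaced by zeros. Following
\cite{HPW}, the \textbf{CDG generators} are the variables $z_s$ for $s\in\lambda$,
together with the nonzero minors of size $r_w(s)+1$ of $Z^\lambda_{\le s}$ for
$s\in\Ess(w)\setminus\lambda$. These variables lie in $I_w$, and hence so do these
minors. Let $J_w$ be the ideal generated by the initial terms of the CDG
generators, so that $J_w\subseteq\init{I_w}$.

\begin{definition}
A \textbf{$\lambda$-diagonal} is a set of cells outside $\lambda$, any two of
which, $s\neq t$, satisfy $s\ll t$ or $t\ll s$ or $s\wedge t\in\lambda$.
\end{definition}

The cells of a $\lambda$-diagonal lie in distinct rows and columns, since two
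cells in a common row or column have $s\wedge t\in\{s,t\}$. Any subset of a
$\lambda$-diagonal is a $\lambda$-diagonal.

\begin{lemma}
\label{l:initial}
If $A$ is a $\lambda$-diagonal, then the minor of $Z^\lambda$ on the rows and
columns of $A$ has initial term $\pm z^A$.
\end{lemma}

\begin{proof}
The terms of the minor are the $\pm z^{A'}$, where $A'$ avoids $\lambda$ and has
one cell in each of the given rows and columns. If $A'$ is not a
$\lambda$-diagonal, it contains incomparable cells $s,t$ with
$s\wedge t\notin\lambda$. Replacing them by $s\wedge t$ and $s\vee t$ gives
another term, which is larger because the order is diagonal. So the initial term
comes from a $\lambda$-diagonal.

There is only one $\lambda$-diagonal on the given rows and columns. Indeed, its
cell in the top row must use the leftmost given column in which that row is
outside $\lambda$; otherwise this cell and the cell in that column violate the
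definition. Now delete this row and column and repeat.
\end{proof}

Fix a set $F$ of cells with $z^F\notin J_w$. In particular,
$F\cap\lambda=\emptyset$. Define
\[
\rho(s)=\max\bigl\{|A| : A\subseteq\{t\in F: t\le s\}\text{ is a $\lambda$-diagonal}\bigr\}.
\]
We take $\rho$ and all rank functions to be zero in row $0$ and column $0$. The
function $\rho$ has three properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Moving $s$ one step up or left lowers $\rho(s)$ by $0$ or $1$.
\item\label{R2} If $(a,b)\in F$, then $\rho(a-1,b-1)<\rho(a,b)$.
\item\label{R3} If $s_1,\dots,s_k\le t$ and $s_i\wedge s_j\in\lambda$ for all
$i\ne j$, then $\rho(t)\ge\sum_i\rho(s_i)$.
\end{enumerate}
Property \ref{R1} holds because a $\lambda$-diagonal meets each row and column at
most once. For \ref{R2}, append $(a,b)$ to a $\lambda$-diagonal. For \ref{R3},
choose a $\lambda$-diagonal realizing each $\rho(s_i)$. Cells taken from two
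different ones have their meet in $\lambda$, so these sets are disjoint and their
union is a $\lambda$-diagonal.

The next proof follows Fulton's argument that the essential rank conditions imply
the others \cite[Lemma~3.10]{Fulton}.

\begin{lemma}
\label{l:rank}
We have $\rho\le r_w$ at every cell.
\end{lemma}

\begin{proof}
Suppose not, and let $s$ be minimal with $\rho(s)>r_w(s)$. If $s\notin D_w$, then
a step up or a step left lowers $r_w$ by one, which by \ref{R1} contradicts
minimality. So $s\in D_w$. Steps down or right within $D_w$ preserve $r_w$ and do
not lower $\rho$, so we reach $t\in\Ess(w)$ with $\rho(t)>r_w(t)$. Here
$t\notin\lambda$, as $\rho$ vanishes on $\lambda$. Thus $F$ contains a
$\lambda$-diagonal of $r_w(t)+1$ cells, all $\le t$. By Lemma~\ref{l:initial},
$z^F\in J_w$, a contradiction.
\end{proof}

\section{Block sums and tame pairs}
\label{s:block}

We recall the definition of banner permutations from \cite{HPW}. A
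\textbf{partial permutation} is a rectangular matrix of zeros and ones in which no
two ones share a row or column. Its diagram consists of the positions with no $1$
weakly to the left in their row or weakly above in their column. It is
\begin{itemize}
\item \textbf{vexillary} if the rows of its diagram, viewed as sets of columns,
are nested;
\item \textbf{predominant} if the sizes of these rows are
$(\nu_1,\dots,\nu_k,0,\dots,0,\ell,0,\dots,0)$ with $\nu_1\ge\dots\ge\nu_k$,
where the runs of zeros may be empty;
\item \textbf{copredominant} if its transpose is predominant.
\end{itemize}
Given partial permutations $u^{(1)},\dots,u^{(m)}$, place their rectangles, the
\textbf{blocks}, corner to corner from southwest to northeast, the first against
the left edge of the grid and the last against the top edge. We say $w$ is their
\textbf{block sum} if $D_w$ consists of their diagrams, so placed, together with
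all cells northwest of the blocks (those in a column of one block and a row of a
later one). It is \textbf{banner} if each $u^{(i)}$ can be taken to be of one of
the three types above.

\begin{definition}
Let $P\in\bpd w$ and let $\mu\supseteq\lambda$ be a shape. The pair $(P,\mu)$ is
\textbf{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} every cell of $\lambda$ is blank and $\mu$ contains no upturn, and
\item\label{T2} each component of $\mu\setminus\lambda$ that contains a crossing
has all its blanks in one row, or all its blanks in one column.
\end{enumerate}
\end{definition}

Tameness survives replacing $\mu$ by a smaller shape containing $\lambda$.

\begin{lemma}
\label{l:banner}
If $w$ is banner, then $(P_w,\overline{D_w})$ is tame.
\end{lemma}

\begin{proof}
Condition \ref{T1} is clear. The cells northwest of the blocks form a shape inside
$D_w$, so they lie in $\lambda$. All other cells of $\overline{D_w}$ lie in
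blocks, and distinct blocks share no row or column. Hence a component $B$ of
$\overline{D_w}\setminus\lambda$ lies in the block of a single summand $u$.

Suppose $u$ is predominant. Row $i$ of its diagram is an initial segment of the
columns having no $1$ above row $i$, and any $1$ in row $i$ lies to the right of
that segment. By induction, row $i$ is $\{1,\dots,\nu_i\}$ for $i\le k$. These $k$
rows and the cells northwest of the blocks together form a shape, so they lie in
$\lambda$. Thus the blanks of $B$ lie in one row. The copredominant case is
symmetric.

Suppose $u$ is vexillary. A crossing in $B$ would be $p\vee q$ for incomparable
dots $p,q$, with $p\vee q\le(a,b)$ for some $(a,b)\in D_w$. By
\eqref{eq:component}, the cells $p$, $q$, and $(a,b)$ lie in $B$, and so in the
block. Write $p\wedge q=(i,j)$. Then $(i,j)$ and $(a,b)$ are in $D_w$, while
$(i,b)$ and $(a,j)$ are not. This contradicts the nesting of rows, so $B$ contains
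no crossing.
\end{proof}

\begin{lemma}
\label{l:persist}
Let $(P,\mu)$ be tame, and let $P'$ come from $P$ by drooping a dot $p$ into a
maximal cell $c$ of $\mu$. Put $\mu'=\overline{D(P')\cap\mu}$. Then
$\mu'\subseteq\mu\setminus\{c\}$ and $(P',\mu')$ is tame.
\end{lemma}

\begin{proof}
Write $p=(i,j)$ and $c=(a,b)$. By \eqref{eq:component}, the droop takes place
inside one component $B$ of $\mu\setminus\lambda$. In particular $\lambda$ stays
blank, so $\lambda\subseteq\mu'$. The only new upturn is $c$, and $c\notin\mu'$
because $c$ is maximal in $\mu$ and no longer blank. This gives \ref{T1}, and
\ref{T2} needs checking only for the components of $\mu'\setminus\lambda$ inside
$B$. If $P$ has no crossing in $B$, then neither does $P'$. So by symmetry we may
assume that all blanks of $P$ in $B$ lie in row $a$.

For $i<e<a$, the cell $(e,b)$ is not blank in $P$, so a horizontal pipe passes
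through row $e$ of $[p,c]$. The droop therefore creates blanks only in row $i$.
Any other blank of $P'$ in $B$ is an old blank $(a,g)$ with $g<j$. For such $g$,
the cell $(i,g)$ is blank in $P$: it is above the blank $(a,g)$ and to the left of
the dot $p$. Being outside row $a$, it is not in $B$, so $(i,g)\in\lambda$ by
\eqref{eq:component}.

Each cell of $\mu'\cap B$ in row $i+1$ is $\le$ one of these blanks $(a,g)$, and
so has a cell of $\lambda$ directly above it. Hence no component of
$\mu'\setminus\lambda$ inside $B$ meets both row $i$ and row $a$, and each has its
blanks in one row.
\end{proof}

\section{Proof of main theorem}
\label{s:proof}

Keep $F$ and $\rho$ as in Section~\ref{s:cdg}. The following lemma chooses the
pipe to droop.

\begin{lemma}
\label{l:pivot}
Let $(P,\mu)$ be tame with $\rho\le r_P$ on $\mu$, and let $c\in\mu\cap F$ be
blank. Then some dot can be drooped into $c$ so that the result $P'$ has
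$\rho\le r_{P'}$ on $\mu$.
\end{lemma}

\begin{proof}
Write $c=(a,b)$ and $c^-=(a-1,b-1)$. By \ref{R2},
\begin{equation}
\label{eq:slack}
\rho(c^-)<\rho(c)\le r_P(c).
\end{equation}
Call a cell $s\le c^-$ \textbf{tight} if $\rho(s)=r_P(s)$, and say that $s$
\textbf{sees} the dots $p\le s$.

\medskip
\noindent\textbf{Claim:} Some dot $p\le c$ is seen by no tight cell.
\medskip

Suppose not. Among the sets $S$ of tight cells that together see every dot
$\le c$, choose one whose coordinates have the least total sum. Each member of $S$
then sees a dot that no other member sees. Take distinct $s,t\in S$, with such
dots $p\le s$ and $q\le t$. Then $p,q$ are incomparable, and so are $s,t$; say $s$
is northeast of $t$. We show that $s\wedge t\in\lambda$.

First, $s\wedge t$ is blank. Suppose there were a dot weakly to its left in its
row, which is the row of $s$. Move $s$ up one row. It loses sight of only that
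dot, which $t$ sees. It is still a cell, since it still sees $p$, and it is still
tight, since $r_P$ drops by one and $\rho$ drops by at most one. This contradicts
the choice of $S$. In the same way, a dot weakly above $s\wedge t$ in its column
would let us move $t$ left.

Second, $p\vee q$ is a crossing, and by \eqref{eq:component} it lies in the
component of $c$. By \ref{T2}, every blank of that component shares a row or
column with $c$. The blank $s\wedge t\ll c$ does not, so $s\wedge t\in\lambda$ by
\eqref{eq:component}.

Now \ref{R3} gives
\[
\rho(c^-)\ \ge\ \sum_{s\in S}\rho(s)\ =\ \sum_{s\in S}r_P(s)\ \ge\ r_P(c),
\]
contrary to \eqref{eq:slack}. This proves the claim.

Let $p=(i,j)$ be maximal among the dots given by the claim. As $c$ is blank,
$p\ll c$. A tight cell seeing a dot of $[p,c]$ would also see $p$, so by
maximality $p$ is the only dot in $[p,c]$, and by \ref{T1} it is the only elbow
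there. Droop $p$ into $c$. This replaces $p$ by the dots $(i,b)$ and $(a,j)$, so
$r_{P'}=r_P-1$ on $[p,c^-]$ and $r_{P'}\ge r_P$ elsewhere. Every cell of $[p,c^-]$
sees $p$, and so is not tight. Hence $\rho\le r_{P'}$ on $\mu$.
\end{proof}

\begin{proposition}
\label{p:cover}
If $w$ is banner and $z^F\notin J_w$, then $D(P)\cap F=\emptyset$ for some
$P\in\bpd w$.
\end{proposition}

\begin{proof}
Consider the tame pairs $(P,\mu)$ such that
\[
\rho\le r_P\text{ on }\mu\qquad\text{and}\qquad D(P)\cap F\subseteq\mu .
\]
By Lemmas~\ref{l:rank} and~\ref{l:banner}, $(P_w,\overline{D_w})$ is such a pair.
Choose one with $|\mu|$ least. Suppose $\mu\ne\lambda$, and let $c\notin\lambda$
be a maximal cell of $\mu$. If $c\notin D(P)\cap F$, then
$(P,\mu\setminus\{c\})$ is a smaller such pair. If $c\in D(P)\cap F$, take $P'$
from Lemma~\ref{l:pivot} and $\mu'$ from Lemma~\ref{l:persist}. Since $P'$ agrees
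with $P$ outside $\mu$, we have $D(P')\cap F\subseteq D(P')\cap\mu\subseteq\mu'$,
so $(P',\mu')$ is a smaller such pair. Therefore $\mu=\lambda$, which is disjoint
from $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathsf m$ be a monomial outside $J_w$, and let $F$ be its support. Then
$z^F\notin J_w$, so Proposition~\ref{p:cover} gives $P\in\bpd w$ with
$\mathsf m\notin\LL_P$. Thus we have containments of monomial ideals
\[
\bigcap_{P\in\bpd w}\LL_P\ \subseteq\ J_w\ \subseteq\ \init{I_w}.
\]
By Lemma~\ref{l:degree}, both are equalities and the $\LL_P$ are distinct. The
second equality says that the CDG generators are a Gr\"obner basis. The first says
that $\init{X_w}$ is the reduced union of the spaces $V(\LL_P)$. These are distinct
and of equal dimension, so they are its irreducible components.
\end{proof}

\begin{example}
\label{ex:sweep}
Let $w=21534$, as in Example~\ref{ex:intro}, and let $F$ consist of all cells
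except $(1,1)$, $(1,2)$, and $(2,1)$. The sweep runs as follows, with $\mu$ shaded.
\[
\begin{tikzpicture}[x=1.4em,y=1.4em,baseline=3.3em]
\fill[gray!25] (0,2) rectangle (4,5);
\draw[step=1,gray,thin] (0,0) grid (5,5);
\draw[thick] (0,0) rectangle (5,5);
\draw[thick,rounded corners] (5,4.5)--(1.5,4.5)--(1.5,0);
\draw[thick,rounded corners] (5,3.5)--(.5,3.5)--(.5,0);
\draw[thick,rounded corners] (5,2.5)--(4.5,2.5)--(4.5,0);
\draw[thick,rounded corners] (5,1.5)--(2.5,1.5)--(2.5,0);
\draw[thick,rounded corners] (5,.5)--(3.5,.5)--(3.5,0);
\end{tikzpicture}
\ \longrightarrow\
\begin{tikzpicture}[x=1.4em,y=1.4em,baseline=3.3em]
\fill[gray!25] (0,3) rectangle (3,5);
\draw[step=1,gray,thin] (0,0) grid (5,5);
\draw[thick] (0,0) rectangle (5,5);
\draw[thick,rounded corners] (5,4.5)--(1.5,4.5)--(1.5,0);
\draw[thick,rounded corners] (5,3.5)--(3.5,3.5)--(3.5,2.5)--(.5,2.5)--(.5,0);
\draw[thick,rounded corners] (5,2.5)--(4.5,2.5)--(4.5,0);
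\draw[thick,rounded corners] (5,1.5)--(2.5,1.5)--(2.5,0);
\draw[thick,rounded corners] (5,.5)--(3.5,.5)--(3.5,0);
\end{tikzpicture}
\ \longrightarrow\
\begin{tikzpicture}[x=1.4em,y=1.4em,baseline=3.3em]
\fill[gray!25] (0,4) rectangle (2,5);
\fill[gray!25] (0,3) rectangle (1,4);
\draw[step=1,gray,thin] (0,0) grid (5,5);
\draw[thick] (0,0) rectangle (5,5);
\draw[thick,rounded corners] (5,4.5)--(2.5,4.5)--(2.5,3.5)--(1.5,3.5)--(1.5,0);
\draw[thick,rounded corners] (5,3.5)--(3.5,3.5)--(3.5,2.5)--(.5,2.5)--(.5,0);
\draw[thick,rounded corners] (5,2.5)--(4.5,2.5)--(4.5,0);
\draw[thick,rounded corners] (5,1.5)--(2.5,1.5)--(2.5,0);
\draw[thick,rounded corners] (5,.5)--(3.5,.5)--(3.5,0);
\end{tikzpicture}
\]
At $c=(3,4)$, the tight cells are $(1,1)$ and $(1,3)$. The latter sees the dot
$(1,2)$, so we droop the other dot, $(2,1)$. At $c=(2,3)$, only $(1,1)$ is tight,
and we droop $(1,2)$. The result has
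$\LL_P=\langle z_{11},z_{12},z_{21}\rangle$.
\end{example}

\section{Future directions}
\label{s:future}

The banner hypothesis enters only through Lemma~\ref{l:banner}. The CDG generators
are a diagonal Gr\"obner basis for a larger class of permutations, characterized
by eight forbidden patterns \cite{Klein}, and our argument does not reach all of
them. For instance, $25143$ is in that class, but its pair
$(P_w,\overline{D_w})$ is not tame. It would be interesting to find a weakening of
\ref{T2} that holds throughout Klein's class and still supports
Lemmas~\ref{l:persist} and~\ref{l:pivot}. The general conjecture of \cite{HPW}
would need a further idea, since Lemma~\ref{l:degree} can apply only when the
degeneration is reduced.

\end{document}
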